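\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title[Conway coefficients and simplicial volume]{Conway coefficients, simplicial volume of knots and irregular primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $V$ there is an integer $n$ such that the Conway polynomial of a knot of simplicial volume at most $V$ is determined, up to finitely many possibilities, by its first $n$ coefficients. Hence clasper surgeries of high degree on a given knot cannot change its Alexander polynomial without producing a large volume. We also consider congruences. The Conway polynomial modulo powers of an odd prime $p$ gives lower bounds for the simplicial volume if and only if $p$ is irregular.
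\end{abstract}
\maketitle

\section{Motivations}

The volume conjecture, in the form given by H.~Murakami and J.~Murakami \cite{MM}, predicts that the Vassiliev invariants of a knot determine its simplicial volume. No finite number of them can bound the volume from above: E.~Kalfagianni constructed, for each $n$, a hyperbolic knot of volume greater than $n$ whose Vassiliev invariants of degree at most $n$ are those of the unknot \cite{Ka}. One may ask whether the growth of the volume in such examples is forced.

\medskip
\noindent\textbf{Question.} \emph{Let $K$ be a knot, and let $K_n$ be a different knot with the same Vassiliev invariants of degree at most $n$. Does the simplicial volume of $K_n$ tend to infinity?}
\medskip

We have not seen the question in print in this form. We answer it positively for every $K$, provided the Alexander polynomial of $K_n$ differs from that of $K$. The case of equal Alexander polynomials is not settled here. A positive answer in that case would imply that Vassiliev invariants separate knots.

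The closest earlier results concern special families of knots. It is observed in \cite{MM} that a non-trivial knot of volume zero has a non-trivial Alexander polynomial. Coefficients of the Jones polynomial bound the volume of hyperbolic alternating knots \cite{DL}, and of certain highly twisted knots \cite{FKP}. The behaviour of Alexander polynomials under twisting is studied, through the Mahler measure, in \cite{SW,SSW}, with an application to the volume of alternating knots. In the other direction, A.~Stoimenow bounded from above the least volume of a hyperbolic knot with a given Alexander polynomial \cite{St}.

Our results hold for all knots. The main difficulty comes from the Seifert fibered pieces of the exterior. They have no volume and may be arbitrarily numerous, so knots of bounded volume depend on an unbounded number of parameters. One has to show that these pieces cannot cancel the contribution of the hyperbolic pieces to high order. We do this in two independent ways. The first uses the positivity of the contribution of the Seifert pieces, and gives the finiteness theorem of the abstract. The second uses its divisibility by Bernoulli numbers. It gives a characterization of irregular primes, and a logarithmic lower bound for the volume.

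In \S\ref{pre} we fix notation and describe the Alexander polynomials of knots of bounded volume. The finiteness theorem is stated and proved in \S\ref{fin}. Congruences are treated in \S\ref{cong}, and the two results are compared in \S\ref{comp}. An analytic lemma is proved in the appendix.

\section{Preliminaries}\label{pre}

All knots lie in $S^3$. We write $\vol(K)$ for the sum of the volumes of the hyperbolic pieces in the JSJ decomposition of the exterior of $K$. Up to a constant factor, this is the simplicial volume.

\subsection{A brief review of the Conway coefficients}
The Conway polynomial of $K$ is written
$$\nabla_K(z)=1+a_2(K)z^2+a_4(K)z^4+\cdots .$$
Substituting $z^2=t-2+t^{-1}$ gives the Alexander polynomial $\Delta_K(t)$. It is \emph{normalized}, meaning that $\Delta_K(t)=\Delta_K(t^{-1})$ and $\Delta_K(1)=1$. By a theorem of Seifert, every element of $1+z^2\Z[z^2]$ is the Conway polynomial of a knot. For this and other classical facts, see \cite{BZ}.

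The coefficient $a_{2k}$ is a Vassiliev invariant of degree $2k$. By the theorem of Goussarov and Habiro \cite{Go,Ha}, two knots have the same Vassiliev invariants of degree less than $k$, with values in any Abelian group, if and only if they are \emph{$C_k$-equivalent}, that is, related by surgeries along simple tree claspers of degree $k$.

For a normalized $f\in\Z[t^{\pm1}]$, let $\kappa_k(f)$ be the $k^{th}$ derivative of $\log f(e^y)$ at $y=0$. It is an integer, it vanishes for odd $k$, and it is additive under products. The numbers $\kappa_2,\dots,\kappa_{2n}$ of $\Delta_K$ determine $a_2(K),\dots,a_{2n}(K)$, and conversely.

For $q\in\Z$, we denote by $[q]_u$ the Laurent polynomial $(u^q-1)/(u-1)$. The polynomial $\Delta_{q,r}$ of the torus knot $T(q,r)$ equals $[q]_{t^r}/[q]_t$, up to a power of $t$. Let $B_k$ be the Bernoulli numbers. From
\begin{equation}\label{sinh}
\log\frac{\sinh(y/2)}{y/2}=\sum_{k\ge2\text{ even}}\frac{B_k}{k}\,\frac{y^k}{k!}
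\end{equation}
we get, for even $k\geq 2$,
\begin{equation}\label{cum}
\kappa_k\big(\Delta_{q,r}(t^w)\big)=\frac{B_k}{k}\,w^k(q^k-1)(r^k-1).
\end{equation}
Formulas of this kind for cyclotomic polynomials go back to Lehmer; see \cite{HM}.

\begin{defn}
A Laurent polynomial is \emph{toric} if it is a product, possibly empty, of polynomials $\Delta_{q,r}(t^w)$ with $q,r\ge2$ coprime and $w\ge1$.
\end{defn}

\subsection{Alexander polynomials of knots of bounded volume}
We use the following form of the J\o rgensen--Thurston theorem.

\begin{thm}[see \cite{KR}]\label{JT}
There is a constant $C_0$ such that every compact orientable $3$-manifold whose interior is hyperbolic of finite volume $v$ is obtained, by Dehn filling some boundary tori, from a compact manifold with toral boundary which is triangulated by at most $C_0v$ tetrahedra.
\end{thm}

The next proposition contains all the topology that we need.

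\begin{prop}\label{struct}
There is an absolute constant $C$ with the following property. For each $V\ge1$, there are positive integers $m,N$ and a set $\cH(V)$ of normalized elements of $\Z[t^{\pm1}]$ such that:
\begin{enumerate}
\item[(1)] If $\vol(K)\le V$, then $\Delta_K=\Phi H$ with $\Phi$ toric and $H\in\cH(V)$.
\item[(2)] For each $H\in\cH(V)$, there are positive integers $b_1,\dots,b_m$ such that $H\cdot\prod_i(1-t^{-b_i})$ has at most $N$ non-zero coefficients.
\item[(3)] For each prime $p$ and all $e,L\ge1$, the set $\cH(V)$ meets at most
$$\exp(CV^2)\,p^{CV(e+L)}$$
residue classes modulo the ideal $(p^e,\,t^{p^L}-1)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $K$ be a non-trivial knot, and consider the JSJ piece adjacent to $K$. There are two cases (see \cite{Bu}). If this piece is Seifert fibered, then $K$ is a torus knot, a cable or a connected sum. Otherwise the piece is the exterior of a hyperbolic link $J\cup L_1\cup\dots\cup L_s$, where $s\geq0$ and the $L_i$ form an unlink, and $K$ is obtained from $J$ by splicing in knots $K_i$ along the $L_i$. In both cases, the remaining JSJ pieces are those of the companion knots. In the second case, the satellite formula reads
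$$\Delta_K(t)=\Delta_J(t)\prod_i\Delta_{K_i}\big(t^{lk(J,L_i)}\big),$$
and the exterior of $J$ is a Dehn filling of the hyperbolic piece. In the first case there is a similar formula in which $J$ is a torus knot or the unknot.

By induction on the number of pieces, we obtain
$$\Delta_K=\Phi\cdot\prod_{\iota}\Delta_{J_\iota}(t^{w_\iota}).$$
Here $\Phi$ is toric, $w_\iota\geq1$, and the exteriors of the knots $J_\iota$ are Dehn fillings of distinct hyperbolic pieces. (Factors with $w_\iota=0$ are equal to $1$ and have been dropped.) If $\vol(K)\le V$, then by Theorem \ref{JT} these exteriors are Dehn fillings of triangulated manifolds $X_\iota$ with toral boundary having at most $C_0V$ tetrahedra in total. Let $\cH(V)$ be the set of all products $\prod_\iota\Delta_{J_\iota}(t^{w_\iota})$ with this last property. Then (1) holds.

We now compute $\Delta_J$ when the exterior of $J$ is a filling of a given manifold $X$ with $\tau$ tetrahedra. Let $T_0,\dots,T_s$ be the boundary tori of $X$, where $T_0$ is the one left unfilled. Starting from $T_0$, collapse $X$ to a $2$-complex containing $T_1,\dots,T_s$. Up to homotopy equivalence, we can give each of these tori its standard cell structure. Since $\chi(X)=0$, we obtain a presentation of $\pi_1(X)$ of deficiency one, with $O(\tau)$ generators. Among its generators are bases $\mathsf m_i,\mathsf l_i$ of the groups $\pi_1(T_i)$, and among its relators are the commutators $[\mathsf m_i,\mathsf l_i]$, for $1\le i\le s$. We fix one such presentation for each pair $(X,T_0)$.

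Filling $T_i$ adds a generator $\mathsf c_i$, the core of the solid torus, and two relators
$$\mathsf m_i\mathsf c_i^{-\alpha_i},\qquad \mathsf l_i\mathsf c_i^{-\beta_i}\qquad(\alpha_i,\beta_i\in\Z).$$
The relator $[\mathsf m_i,\mathsf l_i]$ becomes redundant, and we delete it. This gives a presentation of the group of $J$ of deficiency one. Let $t^{n_j}$ be the image of the $j^{th}$ generator in the abelianization, and write $t^{\gamma_i}$ for the image of $\mathsf c_i$. The $n_j$ have no common factor. By Fox calculus, the minor $M_j$ obtained by deleting the $j^{th}$ column of the Alexander matrix satisfies
\begin{equation}\label{fox}
[n_j]_t\,\Delta_J(t)=\pm t^{k}M_j(t)\qquad\text{for some }k\in\Z.
\end{equation}
The column of $\mathsf c_i$ consists of $-[\alpha_i]_{t^{\gamma_i}}$, $-[\beta_i]_{t^{\gamma_i}}$ and zeros. Every other entry is a Laurent polynomial in the $t^{n_j}$ which depends only on $(X,T_0)$.

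To prove (2), choose $j$ with $n_j\ne0$. Multiply \eqref{fox} by $t-1$ and by all the $t^{\gamma_i}-1$ with $\gamma_i\ne0$. The left-hand side becomes $\Delta_J$ times at most $s+1$ non-zero binomials of the form $t^b-1$. The number of terms of the right-hand side is bounded in terms of $(X,T_0)$. There are finitely many possible families $(X_\iota)$, so (2) follows by substituting $t^{w_\iota}$ for $t$ and taking the product. Extra factors $1-t^{-1}$ make the number of binomials exactly $m$.

To prove (3), choose $j$ with $p\nmid n_j$. The ring $\Z[t^{\pm1}]/(p^e,t^{p^L}-1)$ is local, and $[n_j]_{t^w}$ is a unit in it. If $u$ is a power of $t$, then in this ring
$$[\alpha+p^{e+L}]_u=[\alpha]_u+u^\alpha p^e[p^L]_u=[\alpha]_u .$$
By \eqref{fox}, the class of $\Delta_J(t^w)$ therefore depends only on $X$, $T_0$, $j$, a sign, and the residues modulo $p^{e+L}$ of $k$, $w$ and all the $n_i,\alpha_i,\beta_i$. These are $O(\tau)$ integers. For the whole product there are thus $O(V)$ integer parameters. The triangulations and the other discrete data can be chosen in at most $\exp(O(V^2))$ ways.
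\end{proof}

\section{Finiteness for knots of bounded volume}\label{fin}

\subsection{Statement and consequences}

\begin{thm}\label{main}
For every $V$ there is an integer $n=n(V)$ with the following property. Let $\mathcal K$ be a set of knots with $\vol\le V$. The following assertions are equivalent:
\begin{enumerate}
\item[(a)] the knots of $\mathcal K$ have only finitely many Conway polynomials;
\item[(b)] the invariants $a_2,a_4,\dots,a_{2n}$ are bounded on $\mathcal K$.
\end{enumerate}
\end{thm}

The proof is given in \S\ref{pfmain}. It argues by compactness, and gives no estimate for $n(V)$. We first deduce the result announced in the introduction.

\begin{cor}\label{corvol}
Let $K$ be a knot. For each $k$, let $K_k$ be a knot which is $C_k$-equivalent to $K$ and satisfies $\Delta_{K_k}\ne\Delta_K$. Then $\vol(K_k)\to\infty$.
\end{cor}

\begin{proof}
Suppose that $\vol(K_k)\le V$ along a subsequence. We have $a_{2i}(K_k)=a_{2i}(K)$ for $2i<k$. By Theorem \ref{main}, the subsequence has finitely many Conway polynomials. One of them occurs infinitely often, and it must be $\nabla_K$. This is a contradiction.
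\end{proof}

Only the agreement of the Conway coefficients was used here. In particular, the infimum of the volumes of the knots with $\nabla\ne1$ and $a_2=\dots=a_{2n}=0$ tends to infinity with $n$.

\begin{cor}
Let $k>2n(V)$. Each $C_k$-equivalence class contains finitely many alternating knots with $\vol\le V$. The fibered knots with $\vol\le V$ in the class have bounded genus.
\end{cor}

\begin{proof}
The crossing number of an alternating knot is at most $|\Delta(-1)|$, and the genus of a fibered knot is half the degree of $\nabla$.
\end{proof}

\subsection{Limits of moments}
Let $c$ be a finitely supported real measure on $\R$. Its \emph{moments} are the numbers $\mu_k(c)=\int x^k\,dc$. For positive real numbers $b_1,\dots,b_m$, define an operator on functions by
$$D=D_{b_1}\cdots D_{b_m},\qquad (D_bg)(x)=g(x)-g(x-b).$$
Let $D^*c$ be the measure given by $\int g\,d(D^*c)=\int Dg\,dc$.

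\begin{defn}
The measure $c$ is \emph{of type $(m,N)$} if $D^*c$ has at most $N$ atoms, for some choice of $b_1,\dots,b_m>0$.
\end{defn}

Let $H=\sum_j H_jt^j$ belong to $\cH(V)$, and let $\rho>0$. By Proposition \ref{struct}(2), the measure $c=\sum_jH_j\delta_{\rho j}$ is of type $(m,N)$. It satisfies
\begin{equation}\label{laplace}
H(e^{\rho y})=\sum_{k\geq0}\mu_k(c)\,\frac{y^k}{k!}.
\end{equation}

\begin{lem}\label{moment}
Let $(c_\nu)$ be a sequence of measures of type $(m,N)$. Suppose that, for each $k$, the moments $\mu_k(c_\nu)$ are bounded. Then there is a constant $A$ such that, along a subsequence,
$$\limsup_\nu|\mu_k(c_\nu)|\le A^{k+1}\qquad\text{for all }k\geq0.$$
\end{lem}

No bound is assumed on the supports, the masses or the numbers $b_i$. The proof is postponed to Appendix \ref{app}.

\subsection{Cancellation by Seifert pieces: proof of Theorem \ref{main}}\label{pfmain}
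Clearly (a) implies (b). Let $V\geq1$, and suppose that the converse fails for every $n$. Then for each $n$ there is an infinite set $\mathcal S_n$ of Alexander polynomials of knots with $\vol\le V$, all with the same $a_2,\dots,a_{2n}$. For each of them, fix a factorization $\Phi H$ as in Proposition \ref{struct}.

\smallskip
\textbf{1. The toric factors are unbounded.}
Let $n\ge2^mN$. Suppose that two distinct elements $\Phi H$ and $\Phi H'$ of $\mathcal S_n$ have the same toric factor. Then $H-H'$ vanishes to order at least $2n+2$ at $t=1$. Multiply it by the $2m$ binomials that Proposition \ref{struct}(2) provides for $H$ and $H'$. We get a non-zero Laurent polynomial with at most $2^{m+1}N$ terms. By the Vandermonde determinant, its order of vanishing at $1$ is less than its number of terms. This is a contradiction.

So infinitely many toric factors occur in $\mathcal S_n$. By \eqref{cum}, $\kappa_2(\Phi)$ is the sum of the positive numbers $w^2(q^2-1)(r^2-1)/12$ over the factors of $\Phi$. Only finitely many toric polynomials have $\kappa_2$ below a given bound. Hence $\kappa_2(\Phi)$ is unbounded on $\mathcal S_n$.

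\smallskip
\textbf{2. Rescaling.}
Let $\Phi\neq 1$ be toric. Its roots lie on the unit circle and differ from $\pm1$. So $\Phi(e^y)$ is a finite product of functions
$$\frac{\cosh y-\cos\theta}{1-\cos\theta}=\prod_{l\in\Z}\Big(1+\frac{y^2}{(\theta+2\pi l)^2}\Big).$$
Put $\rho=(\kappa_2(\Phi)/2)^{-1/2}$. Then $\Phi(e^{\rho y})=\prod_j(1+u_jy^2)$, with $u_j>0$ and $\sum_ju_j=1$. It follows that
$$\frac1{\Phi(e^{\rho y})}=\sum_{k\geq0}(-1)^kh_k\,y^{2k},$$
where $h_k$ is the sum of all monomials of degree $k$ in the $u_j$. In the expansion of $(\sum_j u_j)^k=1$, each such monomial has a coefficient between $1$ and $k!$. Therefore
\begin{equation}\label{hk}
1/k!\le h_k\le1 .
\end{equation}

The Taylor coefficients of $\Delta(e^y)$ up to order $2n$ are the same for all $\Delta\in\mathcal S_n$. By the first step, we can choose $\Delta_n=\Phi_nH_n\in\mathcal S_n$ whose scale $\rho_n$ is so small that the coefficients of $y,y^2,\dots,y^{2n}$ in $\Delta_n(e^{\rho_ny})$ have absolute value at most $1/n$.

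\smallskip
\textbf{3. The contradiction.}
For $k\le2n$, the coefficients of $y^k$ in
$$H_n(e^{\rho_ny})=\frac{\Delta_n(e^{\rho_ny})}{\Phi_n(e^{\rho_ny})}\qquad\text{and in}\qquad\frac1{\Phi_n(e^{\rho_ny})}$$
differ by at most $k/n$. Let $c_n$ be the measure of type $(m,N)$ associated with $H_n$ and $\rho_n$. By \eqref{laplace} and \eqref{hk}, each moment of $c_n$ is bounded as $n\to\infty$, and
$$\liminf_n|\mu_{2k}(c_n)|\ \ge\ \frac{(2k)!}{k!}\ \ge\ k^k .$$
Lemma \ref{moment} now gives $k^k\le A^{2k+1}$ for all $k\ge1$, which is false for large $k$. This proves the theorem. \qed

\section{On congruences and irregular primes}\label{cong}

In this section $p$ is an odd prime. Recall that $p$ is \emph{irregular} if it divides the numerator of one of $B_2,B_4,\dots,B_{p-3}$, and \emph{regular} otherwise. The least irregular prime is $37$.

\subsection{The $p$-adic closure}
Consider the compact multiplicative group
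$$U=1+z^2\Z_p[[z^2]].$$
By Seifert's theorem, Conway polynomials are dense in $U$. Let $U(V)$ be the closure in $U$ of the set of Conway polynomials of knots with $\vol\le V$. To say that $\nabla_K\notin U(V)$ means that finitely many Conway coefficients of $K$, taken modulo a power of $p$, suffice to show that $\vol(K)>V$.

\begin{thm}\label{irr}
The following assertions are equivalent:
\begin{enumerate}
\item[(a)] $p$ is irregular;
\item[(b)] $U(V)$ has Haar measure zero, for every $V$;
\item[(c)] $U(0)\ne U$.
\end{enumerate}
\end{thm}

The proof also gives an estimate.

\begin{thm}\label{log}
Let $p$ be irregular. There is a constant $\varepsilon>0$ such that, for every large $n$, there is a knot $K_n$ with the following property. Every knot $K$ satisfying
$$a_{2k}(K)\equiv a_{2k}(K_n)\pmod{p^n}\qquad(1\le k\le n)$$
has $\vol(K)\ge\varepsilon\log n$.
\end{thm}

Clearly (b) implies (c). The other implications are proved in \S\ref{pfreg} and \S\ref{pfirr}.

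\subsection{From knots to $p$-adic measures}
The tools below are those of Coleman's approach to Iwasawa's theorem on local units modulo cyclotomic units; see \cite{Co,CS,Wa}.

We identify $\Lambda=\Z_p[[t-1]]$ with the $\Z_p$-valued measures on $\Z_p$, so that $t^x$ corresponds to the Dirac mass $\delta_x$. The $k^{th}$ moment of $F\in\Lambda$ is the $k^{th}$ derivative of $F(e^y)$ at $0$. The class of $F$ modulo $(p^e,t^{p^L}-1)$ records, modulo $p^e$, the masses of the cosets of $p^L\Z_p$. For $w\in\Z_p$, the substitution $\sigma_w:t\mapsto t^w$ is the push-forward under multiplication by $w$.

The subring of $\Lambda$ fixed by $\sigma_{-1}$ is $\Z_p[[z^2]]$. Thus $\Lambda_0=z^2\Z_p[[z^2]]$ consists of the even measures of total mass zero. For $f\in U$ we have $f^p\equiv\sigma_pf$ modulo $p$, so we may set
$$\ell(f)=\frac1p\log\frac{f^p}{\sigma_pf}\ \in\ \Lambda_0 .$$

\begin{lem}\label{ell}
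The map $\ell:U\to\Lambda_0$ is an isomorphism of topological groups, and it commutes with all the $\sigma_w$. The class of $\ell(f)$ modulo $(p^e,t^{p^L}-1)$ depends only on the class of $f$ modulo $(p^{e+1},t^{p^L}-1)$.
\end{lem}

\begin{proof}
The map $\ell$ is a continuous homomorphism commuting with the $\sigma_w$. It sends $1+bz^{2k}+\cdots$ to $(1-p^{2k-1})bz^{2k}+\cdots$. It is therefore bijective on the graded pieces of the $z$-adic filtrations, hence bijective.

Write $f^p/\sigma_pf=1+pF$. The ideal $(t^{p^L}-1)$ is stable under $\sigma_p$, and the quotient of $\Lambda$ by it has no $p$-torsion. So $f$ modulo $(p^{e+1},t^{p^L}-1)$ determines $F$ modulo $(p^e,t^{p^L}-1)$. Finally, $\frac1p\log(1+pF)$ is a power series in $F$ whose coefficients lie in $\Z_p$ and tend to zero.
\end{proof}

We need two results from number theory.

\smallskip
\noindent\emph{The Kubota--Leopoldt measures} (see \cite{CS,Wa}). For each positive integer $q$ prime to $p$, there is an even $\Z_p$-valued measure $\lambda_q$ on $\Z_p^\times$ such that
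\begin{equation}\label{KL}
\int x^k\,d\lambda_q=(1-p^{k-1})(q^k-1)\frac{B_k}{k}\qquad(k\ge2\text{ even}).
\end{equation}
Fix a positive integer $g$ which is a primitive root modulo $p^2$. The algebra $\Z_p[[\Z_p^\times]]$ of measures on $\Z_p^\times$ is a product of copies of $\Z_p[[S]]$, index by $i\in\Z/(p-1)$. The even measures form the product of the factors with $i$ even. The $i^{th}$ component $F_i$ of $\lambda_g$ satisfies
$$F_i\big(\chi(1+p)-1\big)=\int\chi\,d\lambda_g$$
for every continuous $p$-adic character $\chi$ of $\Z_p^\times$ whose restriction to the roots of unity is $x\mapsto x^i$.

\smallskip
\noindent\emph{The Ferrero--Washington theorem} \cite{FW}. For even $i$ with $2\le i\le p-3$, the series $F_i$ is not divisible by $p$.

\smallskip
For these values of $i$, taking $\chi(x)=x^i$ in \eqref{KL} shows that $F_i$ is a unit if and only if $p\nmid B_i$. The series $F_0$ is always a unit. Indeed, take $\chi(x)=x^{p-1}$: then $g^{p-1}-1$ has valuation $1$, and $B_{p-1}$ has valuation $-1$ by the von Staudt--Clausen theorem.

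For $p\nmid q$, set $f_q=q^{-1}t^{(1-q)/2}[q]_t\in U$. By \eqref{sinh} and \eqref{KL}, the measures $\ell(f_q)$ and $\lambda_q$ have the same moments of every order $k\ge1$. Their difference is thus a constant power series, so
\begin{equation}\label{lf}
\ell(f_q)=\lambda_q-\lambda_q(\Z_p^\times)\,\delta_0 .
\end{equation}
For a torus knot $T(q,r)$ we may assume, by symmetry, that $p\nmid q$. Then $\Delta_{q,r}=\sigma_rf_q/f_q$, and hence
\begin{equation}\label{ltorus}
\ell\big(\Delta_{q,r}(t^w)\big)=(\sigma_{rw}-\sigma_w)\,\ell(f_q).
\end{equation}

\subsection{Regular primes: proof of (c)$\Rightarrow$(a) in Theorem \ref{irr}}\label{pfreg}
Let $p$ be regular. We show that $U(0)=U$.

The class of knots of volume zero is stable under connected sum and cabling. So $U(0)$ is a closed submonoid of a compact group, and hence a subgroup. Taking the $(w,1)$-cable replaces $\Delta$ by $\sigma_w\Delta$. Therefore $M=\ell(U(0))$ is a closed subgroup of $\Lambda_0$ which is stable under $\sigma_w$ for all $w\ge1$, and by continuity for all $w\in\Z_p$. In particular, it is a $\Z_p[[\Z_p^\times]]$-module.

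Apply \eqref{ltorus} to the knots $T(g,p^j)$. As $j\to\infty$, the measure $\sigma_{p^j}\ell(f_g)$ tends to $\sigma_0\ell(f_g)=0$. Hence $\ell(f_g)\in M$.

Since $p$ is regular, $F_i$ is a unit for every even $i$. So some element of $\Z_p[[\Z_p^\times]]$ sends $\lambda_g$ to $\delta_1+\delta_{-1}$. By \eqref{lf}, it sends $\ell(f_g)$ to $\delta_1+\delta_{-1}-2\delta_0$. Thus $M$ contains $t^w+t^{-w}-2$ for all $w\geq1$. These elements span $z^2\Z[z^2]$, which is dense in $\Lambda_0$. We conclude that $M=\Lambda_0$. \qed

\subsection{Irregular primes: proof of (a)$\Rightarrow$(b) and of Theorem \ref{log}}\label{pfirr}
We first construct infinitely many additive invariants that vanish on toric polynomials.

\begin{prop}\label{inv}
Let $p$ be irregular. There are continuous homomorphisms $I_j:U\to\Z_p$, for $j\ge0$, and an integer $e_0\geq1$ such that:
\begin{enumerate}
\item[(1)] $I_j(\Phi)=0$ for every toric polynomial $\Phi$.
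\item[(2)] The map $(I_0,\dots,I_{J-1}):U\to\Z_p^J$ is onto for every $J$.
\item[(3)] For $j<J$ and $e\geq1$, the residue of $I_j(f)$ modulo $p^e$ depends only on $f$ modulo $(p^{e+1},t^{p^L}-1)$, where $L=J+e+e_0$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose an even $i$ with $2\le i\le p-3$ and $p\mid B_i$. The series $F_i$ is not a unit and is not divisible by $p$. By the Weierstrass preparation theorem, it has a zero in the maximal ideal of the ring of integers $\cO$ of a finite extension of $\Q_p$. This zero gives an even character $\chi:\Z_p^\times\to\cO^\times$ with $\int\chi\,d\lambda_g=0$. Since $\chi$ is non-trivial and $g$ generates a dense subgroup of $\Z_p^\times$, we have $\chi(g)\ne1$.

Comparing moments gives $(\sigma_g-1)\lambda_q=(\sigma_q-1)\lambda_g$. Integrating $\chi$ against both sides, we obtain
\begin{equation}\label{zero}
\int\chi\,d\lambda_q=0\qquad\text{for all $q$ prime to $p$.}
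\end{equation}

Define a continuous function $\chi_j$ on $\Z_p$ by $\chi_j(x)=\chi(x/p^j)$ on $p^j\Z_p^\times$ and $\chi_j(x)=0$ elsewhere. Choose a $\Z_p$-linear map $\pi:\cO\to\Z_p$ with $\pi(1)=1$, and set
$$I_j(f)=\pi\Big(\int\chi_j\,d\ell(f)\Big).$$

For any $w$, the function $x\mapsto\chi_j(wx)$ vanishes at $0$, and on $\Z_p^\times$ it is a constant multiple of $\chi$. By \eqref{lf} and \eqref{zero}, its integral against $\ell(f_q)$ is zero. Assertion (1) now follows from \eqref{ltorus}.

The measure $\frac12(\delta_{p^k}+\delta_{-p^k})-\delta_0$ lies in $\Lambda_0$. The integral of $\chi_j$ against it is $1$ if $j=k$, and $0$ otherwise. Since $\ell$ is onto, this gives (2).

Choose $e_0\ge1$ with $\chi(1+p^{e_0+1}\Z_p)\subset1+p\cO$. Taking $p^{th}$ powers repeatedly, we get $\chi(1+p^{e_0+e}\Z_p)\subset1+p^e\cO$ for all $e\ge1$. So $\chi_j$ is constant modulo $p^e$ on each coset of $p^{j+e+e_0}\Z_p$. Assertion (3) then follows from Lemma \ref{ell}.
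\end{proof}

We now count values. Let $V\ge1$. For $J,e\ge1$, consider the continuous surjective homomorphism
$$I_{J,e}:U\longrightarrow(\Z/p^e)^J$$
obtained by reducing $(I_0,\dots,I_{J-1})$. If $\Delta_K=\Phi H$ as in Proposition \ref{struct}, then $I_{J,e}(\Delta_K)=I_{J,e}(H)$. By Propositions \ref{struct}(3) and \ref{inv}(3),
\begin{equation}\label{count}
\#\,I_{J,e}\big(U(V)\big)\ \le\ \exp(CV^2)\,p^{CV(2e+J+e_0+1)} .
\end{equation}

The Haar measure of $U(V)$ is at most $p^{-Je}$ times this number. Fix $J>2CV$ and let $e\to\infty$. The bound tends to zero, which proves (a)$\Rightarrow$(b) and completes the proof of Theorem \ref{irr}.

For Theorem \ref{log}, take $e=J$ and $V=\varepsilon'J$, where $\varepsilon'>0$ satisfies
$$C\varepsilon'^2+3C\varepsilon'\log p<\log p .$$
For large $J$, the right-hand side of \eqref{count} is then less than $p^{J^2}$. So some value of $I_{J,J}$ is not attained on $U(V)$. By density, this value is attained by the Conway polynomial of some knot.

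Put $L=2J+e_0$. Since $(t-1)^{p^L}\equiv t^{p^L}-1$ modulo $p$, the ideal $(p^{J+1},t^{p^L}-1)$ contains $(t-1)^{(J+1)p^L}$. Hence $I_{J,J}$ is determined by $a_2,\dots,a_{2n}$ modulo $p^n$ as soon as
$$n\ge(J+1)\,p^{2J+e_0}.$$
Given a large $n$, take the largest $J$ satisfying this inequality, and let $K_n$ be the knot just found. Every knot satisfying the congruences of Theorem \ref{log} has volume greater than $\varepsilon'J$. Finally, $J$ is bounded below by a positive multiple of $\log n$. \qed

\section{Comparing equalities and congruences}\label{comp}

The two main theorems show different behaviour, and this is already visible in volume zero.

By Theorem \ref{main}, the Conway polynomials of knots of bounded volume form a discrete set for the $z$-adic topology. For a regular odd prime $p$, the same set is dense in $U$. The proof of Theorem \ref{main} depends on the positivity \eqref{hk}, which is lost on reduction modulo $p^e$.

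For an irregular prime, the simplest congruences can be read from \eqref{cum}. Since $B_{12}/12=-691/32760$, we have
$$\vol(K)=0\quad\Longrightarrow\quad\kappa_{12}(\Delta_K)\equiv0\pmod{691}.$$
Likewise, $37$ divides $\kappa_{32}(\Delta_K)$ if $\vol(K)=0$. The role of Proposition \ref{inv} is to produce, at a single prime, more independent conditions than the hyperbolic pieces have parameters.

\begin{rem}
The finite ambiguity in Theorem \ref{main} cannot be removed, even for $V=0$. For each subset $Y$ of $\{1,\dots,M\}$, form the connected sum of the torus knots $T(2,2j+1)$ with $j\in Y$. These $2^M$ knots have distinct Alexander polynomials, because the primitive roots of unity of order $4j+2$ are roots of $\Delta_{2,2j+1}$ and of none of the preceding polynomials. By \eqref{cum}, the integers $\kappa_2,\dots,\kappa_{2n}$ of these knots are $O(M^{2n+1})$. So, for fixed $n$ and large $M$, two of the knots have the same $a_2,\dots,a_{2n}$.
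\end{rem}

\appendix
\section{Limits of moments: proof of Lemma \ref{moment}}\label{app}

We omit the index $\nu$, and write $c$, $b_i$, $D$ and $P=D^*c$ for the data attached to $c_\nu$. Put
$$\beta=\prod_{i=1}^m\min(1,b_i).$$
For a smooth function $f$ on $\R$ and an integer $d\ge0$, let
$$\|f\|_d=\max_{0\le l\le N}\ \sup_x\ \frac{|f^{(l)}(x)|}{(1+|x|)^d}.$$
For a polynomial $Q$, let $|Q|$ be the sum of the absolute values of its coefficients. This norm is submultiplicative. In this appendix, $C$ denotes constants which may depend on $m$, $N$, $d$, the bounds on the moments and fixed cut-off functions, but not on $\nu$ or on the test function.

\smallskip
\textbf{1. An estimate for $P$.}
We claim that
\begin{equation}\label{E}
\Big|\int g\,dP\Big|\le C\beta\,\|g\|_d\qquad\text{if $g$ vanishes on $(-\infty,-1]$.}
\end{equation}
To prove this, we replace $g$ by a polynomial that agrees with it at the atoms of $P$.

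Let $\Sigma$ be the set of all subset sums of those $b_i$ which exceed $1$. Consider the points of $(-\infty,-2]$ which are atoms of $P$ or belong to $-\Sigma$. Write them as $-1-y_1,\dots,-1-y_s$, with
$$1\le y_1<\dots<y_s,\qquad s\le N+2^m .$$
Set $d'=d+2N$ and $k_l=2^{l-1}d'$, so that $k_l=d'+k_1+\dots+k_{l-1}$. Define
$$W(x)=\prod_{l=1}^s\Big(\frac{x+1+y_l}{y_l}\Big)^{k_l}.$$
On $[-1,\infty)$, the $i^{th}$ derivative of $y_l/(x+1+y_l)$ is at most $i!$ in absolute value. So the function $\varphi=g/W$, extended by zero on $(-\infty,-1]$, satisfies $\|\varphi\|_d\le C\|g\|_d$.

The change of variable $\theta=1/(x+3)$ maps $(-2,\infty)$ onto $(0,1)$. Put $h(\theta)=\theta^{d'}\varphi(\theta^{-1}-3)$. For $l\le N$, the chain rule gives
$$|h^{(l)}(\theta)|\le C\,\theta^{d'-d-2l}\|g\|_d\le C\|g\|_d .$$
Let $h_0$ be the polynomial of least degree that interpolates $h$ at the images of the atoms of $P$ lying in $(-2,\infty)$. Its degree is less than $N$. Divided differences are bounded by derivatives, so Newton's interpolation formula gives $|h_0|\le C\|g\|_d$. Set
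$$Q_0(x)=(x+3)^{d'}h_0\Big(\frac1{x+3}\Big),\qquad Q=WQ_0 .$$
Then $Q_0$ is a polynomial of degree at most $d'$, and $|Q_0|\le C\|g\|_d$. The polynomial $Q$ has bounded degree, and it agrees with $g$ at every atom of $P$.

We next check that
\begin{equation}\label{shift}
|Q(x-\sigma)|\le C\|g\|_d\qquad\text{for all }\sigma\in\Sigma,
\end{equation}
where the left-hand side is the norm of the translated polynomial. If $\sigma<2$, each linear factor of $W(x-\sigma)$ has norm at most $3$, and \eqref{shift} is clear. Otherwise $\sigma=1+y_j$ for some $j$. The $l^{th}$ linear factor of $W(x-\sigma)$ then has norm $(1+|y_l-y_j|)/y_l$. This is at most $y_j$ if $l<j$, equal to $1/y_j$ if $l=j$, and at most $1$ if $l>j$. Hence
$$|W(x-\sigma)|\le y_j^{\,k_1+\dots+k_{j-1}-k_j}=y_j^{-d'} .$$
Since $|Q_0(x-\sigma)|\le(3y_j)^{d'}|Q_0|$, we obtain \eqref{shift}.

The product of the operators $D_{b_i}$ with $b_i>1$ sends $Q$ to a signed sum of at most $2^m$ polynomials $Q(x-\sigma)$ with $\sigma\in\Sigma$. For $b\le1$, the operator $D_b$ has norm at most $Cb$ on polynomials of bounded degree. Therefore $|DQ|\le C\beta\|g\|_d$. Finally,
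$$\int g\,dP=\int Q\,dP=\int DQ\,dc,$$
and the moments of $c$ are bounded. This proves \eqref{E}.

\smallskip
\textbf{2. An estimate for $c$.}
Let $f$ vanish on $(-\infty,x_0]$, where $x_0\ge-1$. Put
$$(Sf)(x)=\sum_{j_1,\dots,j_m\ge0}f(x-j_1b_1-\dots-j_mb_m).$$
The sum is locally finite. The function $Sf$ vanishes on $(-\infty,x_0]$, and $DSf=f$. Hence
\begin{equation}\label{inverse}
\int f\,dc=\int Sf\,dP .
\end{equation}
At a point $x\ge-1$, the number of terms that can contribute is at most
$$\prod_i\Big(1+\frac{x+1}{b_i}\Big)\le\frac{(x+2)^m}{\beta}.$$
It follows that
\begin{equation}\label{S}
\|Sf\|_{d+m}\le C\beta^{-1}\|f\|_d .
\end{equation}
Combining \eqref{E}, \eqref{inverse} and \eqref{S}, we get
\begin{equation}\label{dist}
\Big|\int f\,dc\Big|\le C\|f\|_d .
\end{equation}

The images of the $c_\nu$ under $x\mapsto-x$ satisfy the hypotheses of the lemma with the same $b_i$, because reflection changes $D$ only by a sign and a translation. So \eqref{dist} also holds if $f$ vanishes on $[1,\infty)$. By a partition of unity, it holds for every smooth $f$.

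\smallskip
\textbf{3. The tails tend to zero.}
Pass to a subsequence along which the number of atoms of $P$ is constant and each atom converges in $[-\infty,+\infty]$. Choose $R\ge1$ greater than all the finite limits. There are numbers $T=T_\nu\to\infty$ such that, for large $\nu$, no atom of $P$ lies in $(R,2T)$.

Fix a smooth function $f$ which vanishes on $(-\infty,R]$ and has $\|f\|_d<\infty$. Fix also a smooth function $\eta$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For large $\nu$, the function $g(x)=\eta(x/T)\,(Sf)(x)$ agrees with $Sf$ at all the atoms of $P$. It vanishes for $x\le T$, so by \eqref{S},
$$\|g\|_{d+m+1}\le CT^{-1}\|Sf\|_{d+m}\le CT^{-1}\beta^{-1}\|f\|_d .$$
By \eqref{E} and \eqref{inverse}, we conclude that $\int f\,dc_\nu\to0$.

Apply the same argument to the reflected measures, passing to a further subsequence and enlarging $R$. Then the conclusion also holds for functions that vanish on $[-R,\infty)$.

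\smallskip
\textbf{4. Conclusion.}
Let $\psi$ be a smooth function equal to $1$ on $[-R,R]$ and supported in $[-R-1,R+1]$. By the third step, $\int x^k(1-\psi)\,dc_\nu\to0$ for each $k$. By \eqref{dist} with $d=0$,
$$\limsup_\nu|\mu_k(c_\nu)|\le C\,\|x^k\psi\|_0\le C\,(k+1)^N(R+1)^k ,$$
where the constants do not depend on $k$. The right-hand side is at most $A^{k+1}$ for a suitable $A$. \qed

\end{document}
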